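\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\Th}{\Theta}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[Non-planar traveling waves in Keller--Segel]{Existence and stability of non-planar traveling waves\\ in a Keller--Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

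\begin{abstract}
We show that the Keller--Segel model of tumor angiogenesis with logarithmic sensitivity has non-planar invading waves, and that they are stable. Without chemical diffusion we find explicit waves with up to $d$ faces in $\R^d$, and finger-shaped waves in stratified tissue. In the plane, with zero or small chemical diffusion, we construct V-shaped waves of every large speed, in which two fronts meet and reflect two viscous shocks. All these waves are nonlinearly asymptotically stable. By contrast, on a periodic strip of any width and for any chemical diffusion, invading waves in homogeneous tissue are planar. The main tool is an energy identity whose sign comes from the convexity of $\log(n/c)$.
\end{abstract}
\maketitle

\section{Introduction and main theorems}

Endothelial cells invade a tissue by climbing the gradient of a growth factor which they consume. A standard model \cite{KS,LSN} for the cell density $n$ and the concentration $c$ is
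\begin{equation}\label{KS}
\partial_tn-\Del n=-\na\cdot\Big(n\frac{\na c}{c}\Big),\qquad \partial_tc-\ep\Del c=-cn,\qquad \ep\ge0 .
\end{equation}
We take $(x,y)\in\Om=\R\times\Om'$, where $\Om'$ is a product of lines and circles and $d=\dim\Om\ge2$. A traveling wave of speed $s>0$ is a positive solution $(N,C)(z,y)$ with $z=x-st$. It is \emph{invading} if, for every $y$,
\begin{equation}\label{front}
\lim_{z\to-\infty}(N,C)=(n_-,0),\qquad \lim_{z\to\infty}(N,C)=(0,c_+),\qquad n_-,c_+>0.
\end{equation}
The tissue is \emph{homogeneous} if $c_+$ is constant and \emph{stratified} if $c_+$ depends on $y$. A wave is \emph{planar} if it depends on a single linear combination of the variables.

Chae, Choi, Kang and Lee \cite{CCKL} proved that planar waves are stable on a thin strip. To explain why only planar waves are considered, they also showed that for $\ep>0$ bounded solutions on a thin strip become planar. This leaves the question whether \eqref{KS} has other invading waves, and whether they can be stable. The existence and stability of multi-dimensional waves is listed as open in \cite{CC}, following the survey \cite{Wa}. In this paper we show that such waves exist and are stable, and that the obstruction on a strip is its periodicity rather than its thinness.

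\subsection{Main theorems}
The first family of waves is explicit.

\begin{theorem}\label{thmexp}
Let $\ep=0$, $1\le m\le d$ and $\Om=\R^m\times\Om''$, with points $(X,y'')$, $X=(z,y')$. Let $n_1>\dots>n_m>0$ and $s^2=n_1+\dots+n_m$. There is a basis $k_1,\dots,k_m$ of $\R^m$ with
\begin{equation}\label{gram}
k_i\cdot k_l=\frac{2n_in_l}{n_i+n_l},\qquad k_i\cdot e_1=-\frac{n_i}{s}.
\end{equation}
If $c_+(y'')>0$ and each derivative of $\log c_+$ of positive order is bounded, then
\begin{equation}\label{explicit}
C=\Big(\frac1{c_+(y'')}+\sum_{i=1}^me^{k_i\cdot X}\Big)^{-1},\qquad N=C\sum_{i=1}^mn_ie^{k_i\cdot X}
\end{equation}
is an invading wave of speed $s$ with $n_-=n_1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For constant $c_+$ the Hessian of $\log C$ has rank $m$, so the wave is non-planar if $m\ge2$. The uninvaded region is a convex cone with $m$ faces, and the density behind the $i$-th face is $n_i$. For $m=d=2$ one can take
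\[ 1/C=1/c_++e^{\sqrt{n_1n_2}\,y/s}\big(e^{-n_1z/s}+e^{-n_2z/s}\big).\]
\item For $m=1$ the front lies along $z=s^{-1}\log c_+(y)$. A ridge of growth factor such as $c_+=(1+|y|^2)^{-1}$ therefore guides a finger of cells.
\end{enumerate}
\end{remark}

The second family is not explicit, and it allows chemical diffusion. Put
\[ \tau=-z/s,\qquad \delta=s^{-2},\qquad \beta=\sqrt{1-\delta}.\]
For small $\delta$ and $\ep$, let $\om=2+O(\delta+\ep)$ be the root near $2$ of
\begin{equation}\label{omega}
(\om-1)(1-\delta\om)(1+\ep\delta\om)=(1+\ep)(1-\delta).
\end{equation}

\begin{theorem}\label{thmV}
Let $\Om=\R^2$. There is $s_0$, and for each $s\ge s_0$ there is $\ep_0(s)>0$, such that for $0\le\ep\le\ep_0(s)$ the system \eqref{KS} has a classical invading wave $(N_*,C_*)$ of speed $s$, even in $y$, with $c_+=1$ and $n_-=\om(1+\ep\delta\om)$. It is V-shaped:
\[ \log C_*+\max\{0,\ \tau+\beta|y|,\ \om\tau\}\quad\text{is bounded.}\]
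In the regions where the first, second or third entry is the largest, $N_*$ tends to $0$, $1+\ep$ or $n_-$ respectively, as the distance to the boundary of the region tends to infinity.
\end{theorem}

Thus two oblique fronts meet at the vertex and two viscous shocks leave it, as in the regular reflection of gas dynamics.

For the stability result, let $w=1/N$ for the waves \eqref{explicit} and $w=1+e^{z/s-\beta|y|}$ for the V-shaped waves. We write $\|f\|$ for the norm of $L^2(\Om)$ and set
\[ \|f\|_{H^i_w}^2=\sum_{|\alpha|\le i}\int_\Om|\partial^\alpha f|^2w .\]

\begin{theorem}\label{thmstab}
Let $(N,C)$ be any wave of Theorem \ref{thmexp} or Theorem \ref{thmV}, and let $j=\lfloor d/2\rfloor+1$. There are $M_*,C_0>0$ with the following property. Suppose that $n_0=N+\na\cdot\vp_0\ge0$, $c_0=Ce^{-\psi_0}$ and
\[ M_0:=\|\vp_0\|^2_{H^{j+1}_w}+\|\psi_0\|^2+\|\na\psi_0\|^2_{H^j_w}\le M_* .\]
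Then \eqref{KS} has a unique global solution which, in the moving frame, has the form $n=N+u$, $c=Ce^{-\psi}$ with
\begin{equation}\label{main}
\sup_{t\ge0}\Big(\|u\|^2_{H^j_w}+\|\psi\|^2+\|\na\psi\|^2_{H^j_w}\Big)+\int_0^\infty\Big(\|u\|^2_{H^{j+1}_w}+\|\na\psi\|^2_{H^j_w}\Big)dt\le C_0M_0 .
\end{equation}
Moreover $\|u\|_{H^j_w}+\|\na\psi\|_{H^j_w}+\|\psi\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In Theorem \ref{thmexp} nothing is assumed small: neither the densities, the angles, the variation of $c_+$, nor the periods. For $d=2$ the class of perturbations is that of \cite{CCKL}.
\item In $\R^d$ with $d\ge3$ there is no zero-mass restriction. Any $u_0\in C_c^\infty$ equals $\na\cdot\vp_0$ for a field $\vp_0\in H^{j+1}_w$ that decays with power $1-d$ and is supported in a narrow cone around $-e_1$.
\item We do not treat large perturbations, and we do not know whether the waves of Theorem \ref{thmexp} with $m\ge2$ persist for $\ep>0$.
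\end{enumerate}
\end{remark}

The last theorem classifies the waves on strips.

\begin{theorem}\label{thmrigid}
Let $\ep\ge0$ and let $\Om'$ be a torus with arbitrary periods. Let $(N,C)$ be a smooth traveling wave with $\na\log C$ bounded which satisfies \eqref{front} uniformly in $y$. If $c_+$ is constant, then $(N,C)$ is independent of $y$. If $\ep=0$ and $c_+=c_+(y)$, then $(N,C)$ is a translate in $z$ of \eqref{explicit} with $m=1$.
\end{theorem}

Section \ref{secback} proves Theorem \ref{thmexp} and builds approximate V-shaped waves. Section \ref{secest} contains the main linear estimate. It is used in Section \ref{secproof} twice, to correct the approximate waves and to prove stability. Theorem \ref{thmrigid} is proved in Section \ref{secrigid}.

Planar invading waves were constructed in \cite{WH,Wa2}. Their one-dimensional stability was proved in \cite{JLW} for $\ep=0$ and in \cite{LLW} for small $\ep$. On thin strips, nonlinear stability is due to \cite{CCKL} for $\ep=0$ and to \cite{CC} for small $\ep$. Relative entropy methods for planar waves were introduced in \cite{CKKV}; see the introduction of \cite{LL} for later work, including three dimensions. We know of no earlier non-planar wave of \eqref{KS} satisfying \eqref{front}. V-shaped and pyramidal fronts are well known for scalar reaction--diffusion equations \cite{HMR,NT,Ta}, where they are obtained from the comparison principle. That principle is not available for \eqref{KS}.

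Several ingredients have earlier sources. Explicit one-dimensional solutions with logarithms of exponential sums go back to Levine and Sleeman \cite{LS}, and \eqref{gram} is analogous to Miles' resonance condition for solitons \cite{Mi}. The antiderivative $\vp$, the weight $1/N$ and the method of Lemma \ref{lemfirst} come from \cite{JLW,CCKL}. Our equation for $\vp$ differs from the one in \cite{CCKL} by a divergence-free field. It is suggested by the Eulerian calculus for Wasserstein contraction \cite{OW}, and it replaces the Poincar\'e inequality.

\section{Background and reference waves}\label{secback}

\subsection{Cole--Hopf transformation}
We work in the moving frame and put $D_t=\partial_t-s\partial_z$. With $v=-\log c$, the system \eqref{KS} becomes
\begin{equation}\label{nv}
D_tn=\na\cdot(\na n+n\na v),\qquad D_tv=\ep(\Del v-|\na v|^2)+n .
\end{equation}
To a function $V(z,y)$ we associate
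\begin{equation}\label{defs}
N=D_tV-\ep(\Del V-|\na V|^2),\qquad \Th=V+\log N,\qquad \cR=D_tN-\na\cdot(N\na\Th),
\end{equation}
provided $N>0$. Then $(N,e^{-V})$ is a traveling wave exactly when $\cR=0$, and $-\na\Th$ is the velocity of the cells. For an estimate in $H^j$ we shall need a constant $K$ such that
\begin{equation}\label{struct}
\|(N,\na V,\na\log N,D_t\log N)\|_{W^{j+2,\infty}}\le K,\qquad D_t\log N+N\ge 1/K .
\end{equation}

\subsection{Explicit waves}
Let $\ep=0$ and $V=\log F$. Then $N=D_tF/F$, $\Th=\log D_tF$, and
\begin{equation}\label{bilinear}
F^2\cR=F\,(D_t^2F-\Del D_tF)-(D_tF)^2+\na F\cdot\na D_tF .
\end{equation}
Suppose that $F=\sum_ae^{\eta_a}$, where $\eta_a$ is affine, $\na\eta_a=k_a$ and $D_t\eta_a=\om_a\ge0$. Then
\begin{equation}\label{pairs}
F^2\cR=\sum_{a<b}B_{ab}e^{\eta_a+\eta_b},\qquad B_{ab}=(\om_a-\om_b)^2-(\om_ak_a-\om_bk_b)\cdot(k_a-k_b).
\end{equation}
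The function $\Th=\log\sum\om_ae^{\eta_a}$ is convex, and $D_t\log N+N=D_t\Th$ is at least the smallest positive $\om_a$. The derivatives of $V$ and $\Th$ are polynomials in the bounded quantities $e^{\eta_a}/F$ and $\om_ae^{\eta_a}/D_tF$. Hence \eqref{struct} holds.

\begin{proof}[Proof of Theorem \ref{thmexp}]
The functions $k_i(\sigma)=\sqrt2\,n_ie^{-n_i\sigma}$ are linearly independent in $L^2(0,\infty)$ and have the inner products \eqref{gram}. Identify their span with $\R^m$. Define a vector $\mathbf v$ by $k_i\cdot\mathbf v=-n_i$ and a linear map $L$ by $Lk_i=n_ik_i$. Since $(L+L^T)k_i\cdot k_l=2n_in_l$, we have $L+L^T=2\mathbf v\otimes\mathbf v$. Taking the trace gives $|\mathbf v|^2=s^2$, and we rotate so that $\mathbf v=se_1$.

Now $\om_i=n_i=|k_i|^2$, so
\[ B_{il}=-2n_in_l+(n_i+n_l)k_i\cdot k_l=0 .\]
Thus \eqref{bilinear} vanishes for $F=\sum e^{k_i\cdot X}$. Adding $1/c_+(y'')$ to $F$ does not change its right side, because $D_t^2F=\Del D_tF$ and $D_tF$ is independent of $y''$. The limits \eqref{front} follow from $k_i\cdot e_1=-n_i/s$.
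\end{proof}

The added term leaves $\Th$ unchanged and keeps the derivatives of $V$ bounded. So every wave \eqref{explicit} satisfies \eqref{struct} and has convex $\Th$.

\subsection{Approximate V-shaped waves}
Let $\Om=\R^2$, so that $D_t=\partial_\tau$ on functions of $(z,y)$. For $A$ near $1$ put
\[ \eta_0=0,\qquad\eta_\pm=\tau\pm\beta y,\qquad\eta_3=\om\tau+\log A,\qquad V_0=\log\sum_ae^{\eta_a},\qquad N_0=\partial_\tau V_0 .\]
Then $N_0$ is comparable to $\min\{1,e^{\tau+\beta|y|}\}=:\underline N$, and so to $1/w$. The four shocks lie along $\zeta=0$, where
\[ \zeta=\tau+\beta|y|\quad(\tau\le0),\qquad \zeta=(\om-1)\tau-\beta|y|\quad(\tau>0).\]
In this subsection a bound \emph{with derivatives} holds also for the derivatives in $(\tau,y)$ up to a fixed large order.

\begin{lemma}\label{lemapprox}
There is $K$ such that, for all large $s$ and all $\ep\ge0$ small in terms of $s$, there are $A=1+O(\delta)$ and an even function $V$ of $y$ and $z$ (even in $y$) which satisfies \eqref{struct} with $j=3$ and the following.
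\begin{enumerate}
\item[(a)] $\underline N/K\le N\le K\underline N$ and $|V|\le K(N+V_0)$, $|\na V|+|\Del V|\le KN$. Where $\eta_a$ is the largest exponent, $|V-\eta_a|\le Ke^{-|\zeta|/2}$ with derivatives.
\item[(b)] $|\cR|/N+|(\na^2\Th)_-|\le Ks^{-2}e^{-|\tau|/4}$, where $(\cdot)_-$ is the negative part of a symmetric matrix.
\item[(c)] $\cR=\na\cdot(\sqrt N\mathbf f)$, where $|\mathbf f|\le Ks^{-1}e^{-(|\tau|+|y|)/4}$ with derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: $\ep=0$.} Take $V=V_0$. Then (a), \eqref{struct} and the convexity of $\Th$ follow from the form of $V_0$. We have $B_{0\pm}=0$, and $B_{\pm3}=0$ by \eqref{omega}. With $\pi_\pm=e^{\eta_\pm-V_0}$, formula \eqref{pairs} gives
\[ \cR=\pi_+\pi_-\big[A\om^2(1-\delta\om)e^{(\om-2)\tau}-4\beta^2\big].\]
The larger of $\pi_\pm$ is at most $N_0$ and the smaller is $O(e^{-0.95(|\tau|+|y|)})$. The integral $I=\iint\cR\,d\tau dy$ is smooth in $(A,\delta)$, and it equals $4(A-1)\iint\pi_+\pi_-$ at $\delta=0$. Hence $I$ has a simple zero $A=1+O(\delta)$. For this $A$, with derivatives,
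\begin{equation}\label{res0}
|\cR|\lesssim\delta N_0e^{-0.9(|\tau|+|y|)} .
\end{equation}

\emph{Step 2: planar profiles.} For $(a,b)=(0,\pm)$ or $(\pm,3)$ we look for a solution $v=\eta_a+\Phi(\eta_b-\eta_a)$ of \eqref{nv}. Put $k=k_b-k_a$, $\varpi=\om_b-\om_a>0$, $P=\Phi'$ and $n_a=\om_a+\ep|k_a|^2$. The equations are
\[ \ep|k|^2P'=\om_a+\varpi P+\ep|k_a+Pk|^2-n,\qquad |k|^2n'=n(\varpi-k\cdot k_a-|k|^2P)-\Gamma, \]
where $\Gamma=n_a(\varpi-k\cdot k_a)\ge0$. Both $(P,n)=(0,n_a)$ and $(1,n_b)$ are equilibria. For $(0,\pm)$ this follows from $|k_\pm|=1$, and for $(\pm,3)$ it is \eqref{omega}.

The critical manifold $n=\om_a+\varpi P$ is normally hyperbolic, and the reduced flow is $P'=P(1-P)$. By Fenichel's theorem \cite{Fe}, for any finite $i$ a compact piece of it perturbs to a $C^i$-close locally invariant curve that contains the nearby equilibria and carries a $C^i$-close flow. We obtain a profile with $P'>0$ and $n'>0$. Normalize it by $\Phi(-\infty)=0$ and $\Phi(\sigma)-\sigma\to0$ as $\sigma\to\infty$. Call it $\Phi_1$ for $(0,\pm)$ and $\Phi_2$ for $(\pm,3)$, and let $\Phi_0(\sigma)=\log(1+e^\sigma)$. As $\ep\to0$, with derivatives,
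\begin{equation}\label{profiles}
|\Phi_{1,2}-\Phi_0|\le o(1)e^{-0.95|\sigma|},\qquad |\Phi_1-\Phi_0|\le o(1)e^{\sigma}.
\end{equation}
The second bound holds because for $(0,\pm)$ the equation for $n$ is $n'=n(1-P)$, so the rate at $-\infty$ is exactly $1$. Finally,
\[ (n'/n+P)'=\Gamma n'/(|k|^2n^2)\ge0 .\]
So $v+\log n$ is convex for each planar profile.

\emph{Step 3: $\ep>0$.} Let $\chi(\tau)$ be smooth, equal to $1$ for $\tau\le-1$ and to $0$ for $\tau\ge1$. Put
\[ V=V_0+\chi\sum_\pm(\Phi_1-\Phi_0)(\eta_\pm)+(1-\chi)\sum_\pm(\Phi_2-\Phi_0)(\eta_3-\eta_\pm).\]
By \eqref{profiles}, $|V-V_0|\le o(1)\min\{N_0,e^{-|\zeta|/2}\}$ with derivatives. Hence $N=(1+o(1))N_0$, and (a) and \eqref{struct} persist.

Let $y\ge0$. Up to $O(e^{-0.9(|\tau|+y)})$ with derivatives, $V$ equals $\Phi_1(\eta_+)$ for $\tau\le-1$, equals $\eta_+$ for $|\tau|\le1$, and equals $\eta_++\Phi_2(\eta_3-\eta_+)$ for $\tau\ge1$. These three functions are exact solutions. So $\cR=O(e^{-0.9(|\tau|+|y|)})$ with derivatives. For $\tau\ge-1$, where $N$ is bounded below, $(\na^2\Th)_-$ obeys the same bound.

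For $\tau\le-1$ write $V_\pm=\Phi_1(\eta_\pm)$, and let $N_\pm,\Th_\pm$ be the associated quantities \eqref{defs}. With derivatives,
\[ V=V_++V_-+O(e^{0.9\tau}N_0),\qquad V_\pm=O(N_\pm)\ \text{(derivatives of positive order)},\qquad N_+N_-=O(e^\tau N_0).\]
Therefore $\cR=O(e^{0.9\tau}N_0)$, and in $C^2$
\[ \Th=\log\big(e^{\Th_++V_-}+e^{\Th_-+V_+}\big)+O(e^{0.9\tau}).\]
The first term is convex, since $\Th_\pm$ and $V_\pm$ are.

All these bounds are uniform for small $\ep$ and $A$ near $1$. By dominated convergence, $I$ has a zero $A$ which tends to that of Step 1 as $\ep\to0$. Also $\cR$ and $\Th$ converge locally, with derivatives, to those of Step 1. Comparing with \eqref{res0}, for $\ep$ small in terms of $s$ we get (b) and
\begin{equation}\label{res}
|\cR|\lesssim\delta e^{-0.8(|\tau|+|y|)}\quad\text{with derivatives},\qquad \iint\cR=0 .
\end{equation}

\emph{Step 4.} Let $\vartheta(y)$ be an even bump function of integral one and $\bar\cR(\tau)=\int\cR\,dy$. Define
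\[ \sqrt N\mathbf f=\Big(-s\,\vartheta(y)\int_{-\infty}^\tau\bar\cR,\ \int_{-\infty}^y(\cR-\vartheta\bar\cR)\Big).\]
Since $\partial_\tau=-s\partial_z$ and $N\gtrsim e^{-|\tau|}$, (c) follows from \eqref{res}.
\end{proof}

\section{Uniform in time estimate}\label{secest}

We fix $j\ge2$ and a reference function $V$ of one of two types.
\begin{itemize}
\item Type I: $\ep=0$, $\cR=0$, $\Th$ is convex, and \eqref{struct} holds.
\item Type II: $V$ is given by Lemma \ref{lemapprox}, and $j\le3$.
\end{itemize}
Constants in $\lesssim$ depend only on $K$, $j$ and $\Om$. Those denoted $K_s\ge1$ may also depend on $s$. With $\nu=\sqrt N$ and given $h,h_0\in L^2(0,T;H^j)$, consider
\begin{equation}\label{lin}
\begin{aligned}
D_tu&=\na\cdot(\na u+u\na V+N\na\psi+\nu h),\\
D_t\psi&=u+u_\ep,\qquad u_\ep:=\ep(\Del\psi-2\na V\cdot\na\psi+\nu h_0),
\end{aligned}
\end{equation}
with data $u(0)=\na\cdot\vp_0$, $\psi(0)=\psi_0$ as in Theorem \ref{thmstab}. Put $r=u/\nu$ and $p=\na\psi/\nu$. The estimates for the heat equation and a contraction argument give a unique solution with
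\[ r,p\in C([0,T];H^j),\qquad r,\sqrt\ep\,p\in L^2(0,T;H^{j+1}),\qquad \psi\in C([0,T];L^2).\]

Define $\vp$ by $\vp(0)=\vp_0$ and the transport equation
\begin{equation}\label{phi}
D_t\vp=(\na\Th\cdot\na)\vp+\Del\Th\,\vp-\na^2\Th\,\vp+N\na\Big(\frac uN+\psi\Big)+\nu h .
\end{equation}
Then $\xi=\vp/\nu$ lies in $C([0,T];H^j)$. The first three terms on the right have divergence $\na\cdot((\na\cdot\vp)\na\Th)$. Also $\na u+u\na V=N\na(u/N)+u\na\Th$. So $\na\cdot\vp-u$ solves a homogeneous continuity equation with zero data, and
\[ \na\cdot\vp=u .\]

We use the notation
\begin{gather*}
E=\tfrac12(|\xi|^2+\psi^2),\qquad \cE=\|\xi\|^2+\|\psi\|^2+\|r\|^2_{H^j}+\|p\|^2_{H^j},\qquad \cD=\|r\|^2_{H^{j+1}}+\|p\|^2_{H^j},\\
\cF=s\sup_z\int_0^T\!\!\int E\,dy\,dt\ \text{ for type II},\qquad \cF=0\ \text{ for type I},\\
\cM=\sup_{[0,T]}\cE+\int_0^T\cD+\cF,\qquad
\cB=\cE(0)+\int_0^T\!\!\int\big(|\xi||h|+|\psi||h_0|\big)+\int_0^T\|(h,h_0)\|^2_{H^j}.
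\end{gather*}

\begin{proposition}\label{propmain}
Let $V$ be of type I, or of type II with $s$ large and $\ep$ small in terms of $s$. Then $\cM\lesssim\cB$, uniformly in $T$, $s$ and $\ep$.
\end{proposition}

The proof rests on the following identity.

\begin{lemma}\label{lemid}
We have
\begin{equation}\label{id}
D_tE-\na\cdot J+r^2+\ep|\na\psi|^2=S,
\end{equation}
where
\begin{align*}
J&=\tfrac12|\xi|^2\na\Th+(r+\nu\psi)\xi+\ep\psi(\na\psi-\psi\na V),\\
S&=-\xi\cdot\na^2\Th\,\xi-\frac{\cR}{2N}|\xi|^2+\ep\Del V\psi^2+\xi\cdot h+\ep\nu\psi h_0 .
\end{align*}
\end{lemma}

\begin{proof}
Multiply \eqref{phi} by $\vp/N$ and use $D_t\log N=\Del\Th+\na\Th\cdot\na\log N+\cR/N$. This gives
\[ \tfrac12D_t|\xi|^2=\na\cdot\big(\tfrac12|\xi|^2\na\Th\big)-\xi\cdot\na^2\Th\,\xi-\frac{\cR}{2N}|\xi|^2+\vp\cdot\na\Big(\frac uN+\psi\Big)+\xi\cdot h .\]
Add $\psi$ times the second equation of \eqref{lin}. Since $\na\cdot\vp=u$,
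\[ \vp\cdot\na(u/N+\psi)+u\psi=\na\cdot\big((r+\nu\psi)\xi\big)-r^2 .\]
The terms with $\ep$ are rearranged by the product rule.
\end{proof}

For type I, $S\le\xi\cdot h$. For type II, Lemma \ref{lemapprox}(b) and $\int e^{-|\tau|/4}dz=8s$ give
\begin{equation}\label{source}
\int_0^T\!\!\int S_+\lesssim\cB+s^{-2}\cF+\ep\Sigma,\qquad \Sigma:=\int_0^T\!\!\int|\Del V|\psi^2 .
\end{equation}
We also record that
\begin{equation}\label{small}
|J|\lesssim E+r^2+|p|^2,\qquad \|u_\ep/\nu\|_{H^1}\lesssim\ep\big(\cD^{1/2}+\|h_0\|_{H^j}\big).
\end{equation}

\begin{lemma}\label{lemsigma}
For type II, with $s$ large and $\ep$ small in terms of $s$, we have $\Sigma\le K_s(\cB+\cM)$.
\end{lemma}

\begin{proof}
By symmetry we consider $y>0$. We have $|\Del V|\lesssim e^{-|\zeta|/2}$. For each $z$, each $L\ge1$ and each $y_0\ge0$ with $|\zeta(z,y_0)|\le L$,
\begin{equation}\label{hardy}
\int_0^\infty e^{-|\zeta|/2}\psi^2dy\le C_L\Big(\psi(z,y_0)^2+\int_0^\infty\psi_y^2\,dy\Big).
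\end{equation}
So it suffices to control $\psi$ near each shock.

\emph{The front, $\tau\le0$.} By Lemma \ref{lemapprox}(a), $e^{-V}$ is bounded and $D_tV\ge N/2$. The equation for $\psi$ gives
\[ \ddt\int e^{-V}\psi^2+\frac14\int Ne^{-V}\psi^2\lesssim\|(u+u_\ep)/\nu\|^2 .\]
On $\{\tau\le0,\ 0\le\zeta\le1\}$ the factor $Ne^{-V}$ is bounded below. We integrate in time and average \eqref{hardy} over $y_0$ in this set. The part of $\Sigma$ with $\tau\le0$ is then $\lesssim\cB+\cM$.

\emph{The reflected shock, $\tau>0$.} Let $\phi=\beta y-(\om-1)\tau$. Integrate \eqref{id} over $\{\tau>0,\ \phi>L\}\times[0,T]$. The flux through $\{\tau=0\}$ is $\lesssim\cM$, by \eqref{small} and the trace inequality. On $\{\phi=L\}$ the outgoing flux is $|\na\phi|^{-1}$ times
\[ (\om-1)E+J\cdot\na\phi .\]
Fix $L$ large. For $s$ large and $\ep$ small, Lemma \ref{lemapprox}(a) shows that on this line $N$ and $\om-1$ are close to $1$, while $\na\Th$ and $\na\phi$ are close to $(0,1)$. The part of the flux which is quadratic in $(\xi,\psi)$ is therefore close to the positive definite form
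\[ |\xi|^2+\xi_2\psi+\tfrac12\psi^2 .\]
Hence the flux is at least $E/10-C(r^2+|p|^2)$. By \eqref{source} and the trace inequality,
\[ \int_0^T\!\!\int_{\{\phi=L,\,\tau>0\}}\psi^2\le K_s(\cB+\cM+\ep\Sigma).\]
Together with \eqref{hardy} this gives $\Sigma\le K_s(\cB+\cM+\ep\Sigma)$. Since $\Sigma$ is finite, the last term can be absorbed.
\end{proof}

Put $\cB_1=\cB$ for type I, and $\cB_1=\cB+(s^{-2}+K_s\ep)\cM$ for type II, where we assume $K_s\ep\le1$. Then $\iint S_+\lesssim\cB_1$ and $\ep\int\cD\le\cB_1$. Integrating \eqref{id} over $\Om$, we obtain
\begin{equation}\label{zero}
\sup_{[0,T]}\big(\|\xi\|^2+\|\psi\|^2\big)+\int_0^T\|r\|^2\lesssim\cB_1 .
\end{equation}
Below, $\alpha=\na\log\nu$ and $\gamma=D_t\log\nu$. By \eqref{struct} these are bounded, and $2\gamma+N\ge1/K$. The term $s\partial_z$ in $D_t$ is skew-symmetric and commutes with derivatives, so it never contributes to the estimates.

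\begin{lemma}\label{lemfirst}
We have $\displaystyle\sup_{[0,T]}\big(\|r\|^2+\|p\|^2\big)+\int_0^T\big(\|r\|^2_{H^1}+\|p\|^2\big)\lesssim\cB_1$.
\end{lemma}

\begin{proof}
From \eqref{lin},
\[ \ddt\int\Big(u\psi+\frac12|\na\psi|^2\Big)+\|Np\|^2=\int u^2-\int Np\cdot(r\na V+h)+\int(u-\Del\psi)u_\ep .\]
Since $\int u\psi=-\int\vp\cdot\na\psi$, the differentiated quantity is at least $-C\|\xi\|^2$. So \eqref{zero} and \eqref{small} give $\int_0^T\|Np\|^2\lesssim\cB_1$.

Next, the equation for $u$ reads
\[ D_tr+\gamma r=\nu^{-1}\na\cdot\big(\nu(\na r+\alpha r+r\na V+Np+h)\big).\]
Multiplying by $r$, we get
\[ \ddt\|r\|^2+\|\na r\|^2\lesssim\|r\|^2+\|Np\|^2+\|h\|^2 ,\]
which proves the bounds for $r$.

Finally,
\begin{equation}\label{peq}
D_tp+\gamma p=\na r+\alpha r+\nu^{-1}\na u_\ep .
\end{equation}
Multiply by $p$ and use $2\gamma\ge1/K-N$. With $N|p|^2\le|p|^2/(4K)+K|Np|^2$, this gives
\[ \ddt\|p\|^2+\frac1{2K}\|p\|^2\lesssim\|r\|_{H^1}^2+\|Np\|^2+\|u_\ep/\nu\|^2_{H^1}. \qedhere\]
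\end{proof}

\begin{lemma}\label{lemhigh}
For $0\le i\le j$ we have
\[ \sup_{[0,T]}\big(\|r\|_{H^i}^2+\|p\|_{H^i}^2\big)+\int_0^T\big(\|r\|^2_{H^{i+1}}+\|p\|_{H^i}^2\big)\lesssim\cB_1 .\]
\end{lemma}

\begin{proof}
The case $i=0$ is Lemma \ref{lemfirst}. Let $i\ge1$ and assume the bound for $i-1$. Put $g=(\Del\psi-u)/\nu$. By \eqref{lin},
\[ D_t(\nu g)=\Del u_\ep-\na\cdot(u\na V+N\na\psi+\nu h).\]
Since $\na\cdot(N\na\psi)=N\nu g+Nu+\na N\cdot\na\psi$, this can be written as
\[ D_tg+(\gamma+N)g-\ep\Del g=R_1+\ep R_2 .\]
Here $R_1$ is linear in $r,\na r,p,h,\na h$, and $R_2$ is linear in the derivatives of $r,p,h_0$ of order at most two. The coefficients are bounded with their derivatives, and $\gamma+N\ge1/(2K)$.

We estimate $g$ in $H^{i-1}$. The commutators with $\gamma+N$ involve only $\|g\|_{H^{i-2}}$, which is controlled by the induction hypothesis, and so is $\|R_1\|_{H^{i-1}}$. Moving one derivative from $R_2$ to $g$ when necessary, we have
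\[ \ep\langle R_2,g\rangle_{H^{i-1}}\le\ep\|\na g\|^2_{H^{i-1}}+C\ep\big(\cD+\|h_0\|^2_{H^j}\big).\]
Hence $\sup\|g\|^2_{H^{i-1}}+\int_0^T\|g\|^2_{H^{i-1}}\lesssim\cB_1$.

Now $\na\cdot p=g+r-\alpha\cdot p$, and the curl of $p$ is $-\alpha\wedge p$. Therefore
\[ \|p\|_{H^i}\lesssim\|g\|_{H^{i-1}}+\|r\|_{H^{i-1}}+\|p\|_{H^{i-1}},\]
which gives the bounds for $p$. Lastly, $D_tr-\Del r$ is linear in $r,p,h$ and their first derivatives, so
\[ \ddt\|r\|_{H^i}^2+\|\na r\|^2_{H^i}\lesssim\|r\|^2_{H^i}+\|p\|^2_{H^i}+\|h\|^2_{H^i}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
By \eqref{zero} and Lemma \ref{lemhigh}, $\sup\cE+\int\cD\lesssim\cB_1$. This proves the result for type I. For type II, integrate \eqref{id} over $\{z>z_0\}\times[0,T]$:
\[ \int_0^T\!\!\int(sE+J_1)(z_0,y)\,dy\,dt\le\cE(0)+\int_0^T\!\!\int S_+\lesssim\cB_1 .\]
For $s$ large, \eqref{small} gives $sE+J_1\ge sE/2-C(r^2+|p|^2)$. The trace inequality then yields $\cF\lesssim\cB_1$. Thus
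\[ \cM\lesssim\cB+(s^{-2}+K_s\ep)\cM .\]
We take $s$ large and then $\ep$ small.
\end{proof}

\section{Proofs of Theorems \ref{thmV} and \ref{thmstab}}\label{secproof}

\subsection{Existence of V-shaped waves}
Let $V$ be of type II and $j=3$. By Lemma \ref{lemapprox}(c), the pair $(N+u,V+\psi)$ is a steady solution of \eqref{nv} if and only if $(u,\psi)$ is a steady solution of \eqref{lin} with
\begin{equation}\label{steady}
h=\nu rp-\mathbf f,\qquad h_0=-\nu|p|^2 .
\end{equation}
We solve this problem by averaging the evolution in time.

For time-independent $H=(h,h_0)$ put
\[ \|H\|_*=s^{-1/2}\|H\|_{L^1_zL^2_y}+\|H\|_{H^3},\]
and solve \eqref{lin} with zero data. The Cauchy--Schwarz inequality in $(y,t)$ gives
\[ \cB\lesssim(T\cF/s)^{1/2}\|H\|_{L^1_zL^2_y}+T\|H\|^2_{H^3}.\]
So Proposition \ref{propmain} yields $\cM\lesssim T\|H\|_*^2$. The averages over $[0,T]$, denoted by a bar, therefore satisfy
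\begin{equation}\label{avg}
\|\bar r\|_{H^4}+\|\bar p\|_{H^3}+\sup_z\|\bar\psi\|_{L^2_y}\lesssim\|H\|_* .
\end{equation}
They solve the steady version of \eqref{lin} up to the errors $u(T)/T$ and $\psi(T)/T$, which are $O(T^{-1/2})$ in $L^2$.

Lemma \ref{lemapprox}(c) gives $\|\mathbf f\|_*\lesssim s^{-1/2}$. Also $\|\nu f_1f_2\|_*\lesssim\|f_1\|_{H^3}\|f_2\|_{H^3}$. Consider the map which sends $(r,p)$ to the averages $(\bar r,\bar p)$ produced by the forcing \eqref{steady}. For large $s$ and every $T$, it is a contraction on a ball of radius $O(s^{-1/2})$ in $H^3\times H^3$, and it respects the reflection in $y$.

Let $T\to\infty$. By \eqref{avg}, a subsequence of the fixed points converges weakly and locally uniformly. The limit is a steady solution $u_*=\nu r_*$, $\na\psi_*=\nu p_*$ with
\begin{equation}\label{star}
\|r_*\|_{H^4}+\|p_*\|_{H^3}+\sup_z\|\psi_*\|_{L^2_y}\lesssim s^{-1/2}.
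\end{equation}
It is classical, and $r_*$, $p_*$ vanish at infinity. So does $\psi_*$, since $\na\psi_*$ vanishes at infinity and $\psi_*$ is bounded in $L^2_y$. Put $N_*=N+u_*$, $V_*=V+\psi_*$ and $C_*=e^{-V_*}$. The limits \eqref{front} and the V-shape follow from Lemma \ref{lemapprox}(a).

It remains to show that $N_*>0$. Let
\[ \mathcal L=D_t-\Del-\na V_*\cdot\na-\Del V_*,\qquad \Psi=e^{\tau/4}\cosh(y/4),\]
so that $\mathcal LN_*=0$. We have $(D_t-\Del)\Psi\ge\Psi/8$ and $|\na V_*|+|\Del V_*|\lesssim\sqrt N$. Hence there is $\theta>0$, independent of $s$, such that $\mathcal L\Psi>0$ on $\{N<\theta\}$. On $\{N\ge\theta\}$ we have $N_*>0$ by \eqref{star}, for large $s$. Since $\nu\lesssim\Psi$, we have $N_*/\Psi\ge-C|r_*|$, and the right side tends to zero at infinity.

A negative infimum of $N_*/\Psi$ would thus be attained in $\{N<\theta\}$. At that point $\mathcal LN_*<0$, a contradiction. So $N_*\ge0$, and $N_*>0$ by the strong maximum principle. This proves Theorem \ref{thmV}. \qed

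\subsection{Nonlinear stability}
For the waves \eqref{explicit} take $V=-\log C$, which is of type I, and put $r_*=0$, $p_*=0$. For a V-shaped wave take $V$ of type II and $r_*,p_*$ as in \eqref{star}; we enlarge $s_0$ and reduce $\ep_0$ if necessary. In both cases $\|f\|_{H^i_w}$ is equivalent to $\|f/\nu\|_{H^i}$. A perturbation $(u,\psi)$ of the exact wave solves \eqref{lin} with
\[ h=\nu(rp+r_*p+rp_*),\qquad h_0=-\nu(|p|^2+2p_*\cdot p).\]
Since $H^j$ is an algebra, a contraction argument gives a unique local solution, on a time interval which depends only on $\cE(0)$. The sign of $n$ is preserved by the maximum principle.

We estimate $\cB$. The terms in $h,h_0$ which are quadratic in $(r,p)$ contribute at most $C(\cM^{3/2}+\cM^2)$. The terms with $r_*,p_*$ contribute $Cs^{-1}\cM$ to $\int\|(h,h_0)\|^2_{H^j}$. Their remaining contribution is controlled by the flux:
\begin{align*}
\int_0^T\!\!\int E^{1/2}|(r_*,p_*)|\,|(r,p)|&\le\Big(\frac\cF s\Big)^{1/2}\|(r_*,p_*)\|_{L^2_zL^\infty_y}\Big(\int_0^T\cD\Big)^{1/2}\lesssim s^{-1}\cM .
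\end{align*}
For large $s$ these terms are absorbed, and Proposition \ref{propmain} gives
\[ \cM\lesssim M_0+\cM^{3/2}+\cM^2 \]
on every interval of existence. As $\cM$ is continuous in $T$, we conclude that $\cM\lesssim M_0$ if $M_*$ is small. The solution is therefore global and satisfies \eqref{main}.

The function $\|r\|_{H^j}^2+\|p\|^2_{H^j}$ is integrable in time. By the equation for $r$ and \eqref{peq}, its derivative is bounded above by $C\cD$, which is also integrable. Hence it tends to zero. In particular $\|\na\psi\|_{L^\infty}\to0$. Since $\psi$ stays bounded in $L^2$ and $\Om$ is unbounded in $z$, it follows that $\|\psi\|_{L^\infty}\to0$. This proves Theorem \ref{thmstab}. \qed

\section{Proof of Theorem \ref{thmrigid}}\label{secrigid}

Let $V=-\log C$ and $\mu=\log N+V+sz$. The first equation of \eqref{nv} reads
\[ \na\cdot\big(\na N+N(\na V+se_1)\big)=\na\cdot(N\na\mu)=0 .\]
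The drift $\na V+se_1$ is bounded. We apply the Harnack inequality \cite[Theorem 8.20]{GT} and the Caccioppoli inequality on the slabs $Q_l=[l,l+1]\times\Om'$. With constants independent of $l$,
\[ \sup_{Q_l}N\le C\inf_{Q_l}N,\qquad \int_{Q_l}N|\na\mu|^2\le C\sup_{Q_l}N .\]
The flux $\int_{\Om'}N\mu_z\,dy$ is independent of $z$. Since $N\to0$ as $z\to\infty$, these bounds show that it is zero.

Let $I_l=\int_{|z|<l}N|\na\mu|^2$, so that $I_l\le Cl$. Test the equation with $\chi\mu$, where $\chi(z)$ equals $1$ for $|z|\le l$, equals $0$ for $|z|\ge l+1$, and is linear in between. Because the flux vanishes, we may subtract from $\mu$ its mean on each of the two end slabs. The Poincar\'e and Harnack inequalities then give
\[ I_l\le C(I_{l+1}-I_l).\]
If some $I_l$ were positive, the sequence would grow exponentially, which is impossible. Hence $\mu$ is constant, and after a translation in $z$,
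\[ N=s^2Ce^{-sz}.\]

If $\ep=0$, the equation $sC_z=CN$ becomes $(1/C)_z=-se^{-sz}$. Thus $1/C=1/c_+(y)+e^{-sz}$. This is \eqref{explicit} with $m=1$ and $n_1=s^2$, and it is independent of $y$ when $c_+$ is constant.

Let $\ep>0$ and let $c_+$ be constant. For $y_0\in\Om'$ put
\[ \rho=\frac{C(z,y+y_0)}{C(z,y)}=\frac{N(z,y+y_0)}{N(z,y)} .\]
By \eqref{front}, $\rho\to1$ at both ends of the strip. The equation for $C$ gives
\[ \ep\Del\rho+(se_1-2\ep\na V)\cdot\na\rho=N\rho(\rho-1).\]
So $\rho$ has no maximum above $1$. As $y_0$ is arbitrary, $\rho\equiv1$, and the wave is independent of $y$. \qed

\end{document}
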